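# Leakage-free Ramsey interference with broadband single photons

Claude

*Autonomous unpublished manuscript*

**Abstract**: A Ramsey interferometer for the colour of a single photon needs a frequency converter that treats the whole photon spectrum alike and couples only two frequency bins. In Bragg scattering four-wave mixing these demands conflict, because the dispersion that rejects unwanted sidebands also narrows the acceptance band. Here we prove that the conflict can be removed exactly. Keeping the infinite ladder of sidebands, we construct by inverse scattering a pump modulation that performs a prescribed rotation, with zero leakage, over any bandwidth smaller than the bin spacing. Two such zones give fringes of unit visibility for every photon in that band, and they generate any unitary on any finite number of adjacent bins, up to spectral phases. We also derive an efficiency–bandwidth bound valid for all modulations and show that the construction reaches it. Finite pump combs approximate the exact gate, and two constant pumps in a tapered fibre approach both unit visibility and the bound. The work is theoretical.

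**Main Text:** Ramsey's method rests on two pulses that rotate a two-level system and leave it a two-level system. For a photon, the levels are two colours and the pulses are frequency converters. Clemmen, Farsi, Ramelow and Gaeta built such an interferometer with Bragg scattering four-wave mixing (BS-FWM) in a fibre and reported a visibility of nearly 50% (*1*). They attributed the deficit to the acceptance bandwidth and to pump loss. They also observed leakage into further sidebands, and noted that suppressing it by tighter phase matching costs bandwidth.

Later nonlinear-optical experiments reached high contrast with narrowband light. A visibility of 0.99 was obtained with a 10 MHz laser (*2*), and a two-photon visibility of 0.95 with photons narrower than 300 MHz and 800 GHz apart (*3*). Electro-optic devices (*4–6*) have reached 97% with heralded photons (*6*). On the design side, spurious BS-FWM is reduced by dispersion or birefringence (*7, 8*), modulator–shaper circuits are optimized numerically (*4, 9*), and acousto-optic gates become ideal in the limit of large phase mismatch (*9*). The same ladder governs atomic Bragg pulses, where parasitic orders and momentum spread are handled by numerical optimal control (*10, 11*). Inverse scattering gives exact broadband pulses of minimum energy in magnetic resonance (*12, 13*), but there the system has only two levels from the outset. We know of no exact broadband rotation on the full ladder, and of no sharp bound on its cost.

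In this report we give both. The starting point is that the photon obeys the linear problem of the Kadomtsev–Petviashvili I (KP-I) equation. The dressing method and nonlocal Riemann–Hilbert problem that we use are due to Zakharov and Shabat, Manakov, and Zhou (*14–16*); a semi-periodic theory for KP-II is in (*17*). We show how to choose the data so that the result is a prescribed gate, prove that the modulation is localized without assuming it small, and prove that it is optimal.

## Principle and model

Undepleted pumps, polarized along the photon, have a total power $I(T,Z)$ that is periodic in the retarded time $T$ with period $1/\delta\nu$. The fibre has nonlinear coefficient $\gamma$ and dispersion $\beta_2>0$ at the photon frequency. Set $\Omega=2\pi\delta\nu$, $t=\Omega T$, $L_0=2/(\beta_2\Omega^2)$ and $z=Z/L_0$. Up to a global phase, the photon amplitude obeys

$$i\partial_z\psi=-\partial_t^2\psi+u(t,z)\psi,\qquad u=2\gamma L_0(I-\langle I\rangle)=\sum_{m\ne0}u_m(z)e^{imt},\tag{1}$$

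where $\langle\cdot\rangle$ averages over $t$. Two pumps of power $P$ give $|u_1|=2\gamma PL_0$. Keeping only two frequencies then returns the coupled equations of (*1*). We make no such truncation. We consider all real $u$ with $\int\|u(\cdot,z)\|_\infty dz<\infty$.

Write the frequency, in units of $\delta\nu$, as $k=x+n$, with bin index $n\in\mathbb Z$ and $0\le x<1$. Equation 1 conserves $x$. After free dispersion is factored out, a converter is therefore a unitary matrix $S_{nn'}(x)$ on all bins (section S1). The signal and idler are bins 0 and 1. The photon occupies a band $x\in\mathcal B$, a closed interval in $(0,1)$ of length $B$. We measure the cost of a converter by its *exposure*

$$E=\int\sum_{m\ge1}|u_m(z)|^2dz .$$

A rotation with conversion efficiency $\eta$ is

$$R_\eta=\begin{pmatrix}\sqrt{1-\eta}&\sqrt\eta\\-\sqrt\eta&\sqrt{1-\eta}\end{pmatrix},$$

and $\eta=1/2$ is the $\pi/2$ pulse. We call a diagonal unitary $D(x)$ a *spectral phase*.

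## Toolbox for the exact rotation of a broadband bichromatic qubit

The toolbox has four elements: (A) an exact gate, (B) a bound on its cost, (C) finite approximations to it, and (D) a version with two constant pumps.

**(A) Exact gate.** *Let $U$ be a unitary on bins $0,\dots,d-1$ whose leading principal minors $\Delta_1,\dots,\Delta_{d-1}$ are nonzero. For any $B<1$, $0<\alpha<1$ and $\epsilon>0$, there is a smooth real modulation with $|u|\le Ce^{-c|z|^\alpha}$, for some $C,c>0$, and a spectral phase $D$ such that*

$$S(x)=(U\oplus1)\,D(x)\quad\text{for all }x\in\mathcal B,\qquad E\le\frac B\pi\sum_{j=1}^{d-1}\ln\frac1{|\Delta_j|^2}+\epsilon .\tag{2}$$

The proof is in sections S2–S5. No amplitude leaves the chosen bins, and none enters them. The range of $B$ is the largest possible, since at $B=1$ the transition $0\to1$ at one band edge is the transition $1\to2$ at the other.

For $U=R_\eta$ with $0<\eta<1$, the modulation is explicit. Let $\rho(k)$ be a smooth bump supported in $(0,1)$, with maximum $\sqrt\eta$ on $\mathcal B$, as specified in section S2. Define

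$$\Pi f(k)=\frac1{2\pi i}\int\frac{f(l)\,dl}{k-l-i0},\qquad \xi=-\operatorname{Im}\Pi\ln(1-\rho^2),$$

$$b(x)=\rho(x)\,e^{i[\xi(x-1)-\xi(x)+t-(2x+1)z]} .$$

Let $F$ act by $Ff(x)=b(x)f(x+1)$ and $Ff(x+1)=\overline{b(x)}f(x)$, with $Ff=0$ on other bins. Then

$$u(t,z)=-\frac1\pi\,\partial_t\sum_{j\ge0}\int F(-\Pi F)^j1\,dk ,\tag{3}$$

where $1$ is the constant function. The series converges geometrically because $\|F\|=\sqrt\eta$. Its first term is an apodized two-pump beat. The later terms correct that beat and add the harmonics that cancel the leakage.

For scale, take $\delta\nu=0.8$ THz as in (*1*), and assume $\beta_2=10$ ps²/km and $\gamma=3$ W⁻¹km⁻¹. Then $L_0\approx8$ m. For a $\pi/2$ pulse over 400 GHz, the first term has $|u_1|\lesssim B/(\pi\sqrt2)$, which corresponds to about 2.4 W per pump. Reference (*1*) used 2 W with photons about 90 GHz wide.

**(B) Efficiency–bandwidth bound.** *Let $p(k)$ be the probability that a photon of frequency $k$ exits in any higher bin. Every modulation, however strong, satisfies*

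$$\int_{-\infty}^{\infty}\ln\frac1{1-p(k)}\,dk\le\pi E .\tag{4}$$

*Every modulation that performs $U$ on $\mathcal B$, up to input and output spectral phases, has $E\ge(B/\pi)\sum_{j=1}^{d-1}\ln|\Delta_j|^{-2}$.*

The proof is in section S6. For $U=R_\eta$ the construction (A) gives equality in Eq. 4. The least exposure of a rotation, as an infimum, is thus

$$E_{\min}=\frac B\pi\ln\frac1{1-\eta}.\tag{5}$$

The two-level counterpart is the energy formula of (*13*). Equations 4 and 5 show that cascaded paths through other sidebands cannot lower the cost, and that eliminating all leakage does not raise it.

**(C) Finite converters.** *For fixed $\eta$, $\mathcal B$ and $\alpha$, Eq. 3 can be cut to a length $O(\ln^{1/\alpha}(1/\varepsilon))$ and to $O(\ln(1/\varepsilon))$ harmonics while changing $S(x)$ by at most $\varepsilon$ in norm, for every $x$. Conversely, no modulation with finitely many harmonics and exponential decay in $z$ performs $R_\eta$, $\eta>0$, exactly on an interval.*

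The proof is in section S7. The converse covers every finite fibre pumped by finitely many comb lines, so the tails in (A) cannot simply be designed away. The truncated modulation can be approximated by a chain of short sections, each with its own pump comb.

**(D) Two constant pumps.** *Let $\mathcal B\subset(s_1,s_2)$ with $0<s_1<s_2<1$, and let $e^{-\pi g^2}=1-\eta$. Take*

$$u=2g\lambda^{-1/2}\cos(t-z-z^2/\lambda)\quad\text{for }\lambda s_1\le z\le\lambda s_2,\tag{6}$$

*and $u=0$ elsewhere. As $\lambda\to\infty$, $S=D_1(R_\eta\oplus1)D_2+O(\lambda^{-1/6})$ in norm, uniformly on $\mathcal B$, with spectral phases $D_1,D_2$. The exposure is Eq. 5 with $B$ replaced by $s_2-s_1$.*

Equation 6 describes two constant pumps in a fibre whose phase mismatch is tapered linearly. The mechanism is the Landau–Zener conversion known for two modes (*18, 19*). Section S8 shows that it survives on the full ladder for every $B<1$, and (B) shows that it is asymptotically optimal.

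## Ramsey interference

The first zone is the gate (A) with $U=R_{1/2}$. The photon is then delayed by a time $\tau$ relative to the pumps, which multiplies frequency $k$ by $e^{-ik\varphi}$ with $\varphi=\Omega\tau$. The quadratic phase accumulated between the zones is cancelled by a passive dispersive element. The second zone is the reversed modulation $u(-t,-z)$, whose matrix is $S^T$ (section S1). On bins 0 and 1 the interferometer is

$$e^{-ix\varphi}\,D(x)\,R_{1/2}^T\begin{pmatrix}1&0\\0&e^{-i\varphi}\end{pmatrix}R_{1/2}\,D(x).$$

The spectral phases sit outside both rotations and do not affect the counts. For any pure or mixed photon whose spectrum lies in the signal band,

$$p(\nu_s)=\cos^2(\varphi/2),\qquad p(\nu_i)=\sin^2(\varphi/2).\tag{7}$$

The visibility is one in both ports. Since the probabilities sum to one, no photon is discarded to achieve this. At $\varphi=\pi$ the pair of zones swaps the two colours completely over the whole band.

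If each zone has norm error at most $\varepsilon<1/4$, the fringe minimum is at most $4\varepsilon^2$ and the maximum is at least $(1-2\varepsilon)^2$. The visibility therefore obeys

$$1-V\le\frac{8\varepsilon^2}{(1-2\varepsilon)^2}.$$

This applies to the truncations (C). It also applies to pump errors $\delta u$, for which $\varepsilon\le\int\|\delta u\|_\infty dz$. For the tapered fibre (D), a phase-only filter $D_1^{-2}$ between the zones gives $1-V=O(\lambda^{-1/3})$.

Two zones also remove the condition on the minors in (A). Any $U$ can be written as $U_2^TU_1$ with both factors satisfying it. Indeed, the excluded $U_1$ lie in the zero sets of finitely many nonzero real-analytic functions on the connected unitary group. The two zones then give $D_2(U\oplus1)D_1$ on $\mathcal B$.

## Conclusion

Within Eq. 1, the trade-off between bandwidth and leakage identified in (*1*) is not a limit of BS-FWM. A photon filling almost an entire frequency bin can be rotated exactly and can show fringes of unit visibility. The limit that does hold is Eq. 4, and it is attained.

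These are results about a model, and no measurement or simulation is reported. Equation 1 omits photon loss, Raman noise and higher-order dispersion. The exact gate assumes a pump waveform that can be prescribed along the fibre, which is more demanding than the apparatus of (*1*). The version (D) avoids this but is only asymptotically exact. We have not determined whether a single harmonic with slowly decaying tails can be exact. Equation 1 also describes atoms in an optical lattice, where the same results give Bragg beam splitters free of parasitic orders over almost a full Brillouin zone.

## Supplementary Materials

### S1. Scattering matrix of the ladder

Put $\theta(k)=kt-k^2z$ and $\psi=\sum_nc_n(z)e^{i\theta(x+n)}$. Equation 1 becomes

$$i\,c_n'=\sum_mu_m(z)\,e^{im[2(x+n)-m]z}\,c_{n-m}.\tag{S1}$$

The generator is Hermitian on $\ell^2(\mathbb Z)$, with norm at most $\|u(\cdot,z)\|_\infty$. The Dyson series therefore defines a unitary $S(x)$, strongly continuous in $x$, with $c(+\infty)=S(x)c(-\infty)$. This definition makes sense for all real $x$. Relabelling the bins and using Duhamel's formula give, respectively,

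$$S_{nn'}(x+1)=S_{n+1,n'+1}(x),\qquad\|S_u(x)-S_v(x)\|\le\int\|u-v\|_\infty dz .\tag{S2}$$

If $\psi$ solves Eq. 1, then $\overline{\psi(-t,-z)}$ solves it for $u(-t,-z)$, with amplitudes $\overline{c(-z)}$. The reversed zone thus has matrix $\overline S^{\,-1}=S^T$.

### S2. Factorization of the target gate

Write $f(k)=\int\check f(r)e^{-ikr}dr$. The operator $\Pi$ is the orthogonal projector of $L^2(dk)$ onto $H=\{f:\check f(r)=0\text{ for }r<0\}$. Complex conjugation maps $H$ onto $H^\perp$, and $\operatorname{Re}\Pi w=w/2$ for real $w$.

Let $\mathcal G$ be the class of $f$ with $|\check f(r)|\le Ce^{-c|r|^\alpha}$ for some $C,c>0$. It is closed under translation, conjugation and $\Pi$. Because $e^{c|r|^\alpha}$ is submultiplicative, it is also closed under products and under $f\mapsto e^f-1$. The last operation preserves $\mathcal G\cap H$. The class contains all compactly supported Gevrey functions of order $1/\alpha$.

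Choose such a Gevrey function $\chi$, with $0\le\chi\le1$, equal to 1 on $\mathcal B$ and supported in a slightly larger interval inside $(0,1)$. Since its leading minors are nonzero, $U=LR$ with $L$ lower triangular with positive diagonal and $R$ upper triangular. Unitarity gives $L^{-1}L^{-\dagger}=RR^\dagger=:\Gamma_0$. Define

$$\Gamma^\circ(x)=1+\chi(x)(\Gamma_0-1),$$

extended by the identity on all other bins. By convexity it is uniformly positive definite.

Take the two Cholesky factorizations $\Gamma^\circ=T_+T_+^\dagger=T_-T_-^\dagger$, where $T_+$ is lower and $T_-$ is upper triangular, both with positive diagonal. Then

$$W(x)=T_+^{-1}T_-$$

is unitary. On $\mathcal B$ we have $T_+=L^{-1}$, and $T_-$ equals $R$ up to column phases. Hence $W$ equals $U\oplus1$ up to column phases there.

Define

$$w_\pm(x+n)=-2\ln(T_\pm)_{nn}(x),\qquad\Phi_\pm(x)=\operatorname{diag}_n\,e^{i\operatorname{Im}\Pi w_\pm(x+n)},$$

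$$\Gamma=\Phi_+^\dagger\Gamma^\circ\Phi_+,\qquad C_\pm=\Phi_\pm\Phi_+^\dagger T_\pm^{-1}\Phi_+ .$$

Direct multiplication gives

$$C_\pm\Gamma C_\pm^\dagger=1,\qquad(C_\pm)_{nn}(x)=e^{\Pi w_\pm(x+n)},\qquad C_+C_-^{-1}=W\Phi_+\Phi_-^\dagger .\tag{S3}$$

The matrix $C_+$ is lower triangular and $C_-$ is upper triangular. The entries of $T_\pm^{\pm1}$, and $w_\pm$, are real-analytic functions of $\chi$, and such compositions remain Gevrey. Hence $w_\pm$, the entries of $\Gamma-1$, and the finitely many nonzero off-diagonal entries of $C_\pm^{\pm1}$ are compactly supported members of $\mathcal G$.

It remains to find $u$ with $S=C_+C_-^{-1}$.

For $U=R_\eta$, take $\Gamma_0$ with unit diagonal and off-diagonal entries $\sqrt\eta$, and put $\rho=\sqrt\eta\,\chi$. Then $W=R_{\rho^2}\oplus1$ for every $x$. Also $w_-(k)=w_+(k+1)=-\ln(1-\rho(k)^2)$, and $\Gamma_{10}=\rho\,e^{i[\xi(x-1)-\xi(x)]}$.

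### S3. Construction of the modulation

To a matrix function $A(x)$ associate an operator on functions of $k=x+n$:

$$([A]f)(k)=\sum_mA_{n+m,n}(x)\,e^{imt-im(2k+m)z}f(k+m).$$

This is right multiplication by $A$, conjugated by $e^{i\theta}$. Thus $[A][A']=[A'A]$ and $[A]^\dagger=[A^\dagger]$.

Set $F=[\Gamma-1]$. This self-adjoint operator reads and writes only on a fixed compact set of $k$, and it is smooth in $(t,z)$. The operator $\Pi[\Gamma]\Pi$ on $H$ has an inverse bounded uniformly in $(t,z)$, because $\Gamma$ is uniformly positive. Consequently there is a unique $\mu=1+h$, with $h\in H$, such that

$$\mu=1-\Pi F\mu,\qquad\text{equivalently}\quad\Pi([\Gamma]\mu-1)=0 .\tag{S4}$$

It is smooth in $(t,z)$ and $2\pi$-periodic in $t$. Define

$$u=-\frac1\pi\partial_t\int F\mu\,dk .\tag{S5}$$

This has zero mean in $t$. It is real, because

$$\int F\mu\,dk=\int F1\,dk-\big(\Pi F1,\,(\Pi[\Gamma]\Pi)^{-1}\Pi F1\big)_{L^2}$$

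and both terms are real. For $U=R_\eta$, iterating Eq. S4 gives Eq. 3.

We now check that $e^{i\theta}\mu$ solves Eq. 1. The operator

$$\mathcal L=e^{-i\theta}(i\partial_z+\partial_t^2)e^{i\theta}=i\partial_z+\partial_t^2+2ik\partial_t$$

commutes with $F$ and annihilates constants. For compactly supported $f$,

$$k\,\Pi f-\Pi(kf)=\frac1{2\pi i}\int f\,dk .$$

Applying $\mathcal L$ to Eq. S4 therefore gives $\mathcal L\mu=u-\Pi F\mathcal L\mu$. Multiplying Eq. S4 by $u$ gives $u\mu=u-\Pi F(u\mu)$.

The difference $v=\mathcal L\mu-u\mu$ thus obeys $v=-\Pi Fv$. Hence $v\in H$ and $\Pi[\Gamma]\Pi v=0$, so $v=0$. By Fubini's theorem and Sobolev embedding in $(t,z)$, the function $e^{i\theta}\mu$ is a smooth solution of Eq. 1 for almost every $k$.

### S4. Behaviour at the two ends

Here $O(\delta)$ denotes a bound $Ce^{-c|z|^\alpha}$, uniform in $t$, that also holds for the first $t$-derivative. Functions of $k$ are measured in $L^2$.

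Set $\mu_\pm=[C_\pm]1$. By Eq. S3, $[\Gamma]\mu_\pm=[C_\pm^{-\dagger}]1$. Each off-diagonal term in these two expressions is a phase times $f(k)e^{-2imzk}$, with $f\in\mathcal G$ and $m\neq0$. Its transform is $\check f(r-2mz)$. It therefore lies in $H$ up to $O(\delta)$ if $mz>0$, and in $H^\perp$ up to $O(\delta)$ if $mz<0$.

Let $z\to\pm\infty$, with the sign matching that of $\mu_\pm$. Triangularity then gives two facts.

- The off-diagonal terms of $\mu_\pm$ have $mz>0$, and its diagonal term lies in $1+H$. So $\mu_\pm=1+h_\pm+O(\delta)$ with $h_\pm\in H$.
- The off-diagonal terms of $[\Gamma]\mu_\pm$ have $mz<0$, and its diagonal term $\overline{e^{-\Pi w_\pm}}$ lies in $1+H^\perp$. So $\Pi([\Gamma]\mu_\pm-1)=O(\delta)$.

Subtracting from Eq. S4 gives $\Pi[\Gamma]\Pi(h-h_\pm)=O(\delta)$. The inverse operator and $\partial_t[\Gamma]$ are uniformly bounded, so

$$\mu-\mu_\pm=O(\delta).\tag{S6}$$

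Next consider $\int F\mu_\pm dk=\int([C_\pm^{-\dagger}]1-[C_\pm]1)\,dk$. The diagonal term is compactly supported and independent of $t$. Each other term is a phase times $2\pi\check f(-2mz)$, which is $O(\delta)$. With Eqs. S5 and S6 this proves $|u|\le Ce^{-c|z|^\alpha}$. In particular, $S$ exists.

Finally, $e^{i\theta}\mu_\pm$ at $k=x+n$ is the free wave whose amplitudes form column $n$ of $C_\pm(x)$. By Eq. S6 and Parseval's identity in $t$, these columns are the limits $c(\pm\infty)$ of the solution $e^{i\theta}\mu$ for almost every $k$. Hence $SC_-=C_+$ almost everywhere, and everywhere by continuity. Equation S3 now gives the first part of Eq. 2.

### S5. Exposure of the exact gate

For large $|k|$, Eq. S4 gives a convergent expansion $\mu=1+\mu_1/k+\mu_2/k^2+\cdots$. Inserting it into $\mathcal L\mu=u\mu$ yields

$$u=2i\partial_t\mu_1,\qquad i\partial_z\mu_j+\partial_t^2\mu_j+2i\partial_t\mu_{j+1}=u\mu_j .$$

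Average the equation for $j=2$, integrate by parts, and use the equation for $j=1$:

$$i\partial_z\langle\mu_2\rangle=-2i\langle\mu_1\partial_t\mu_2\rangle=\big\langle\mu_1(i\partial_z\mu_1+\partial_t^2\mu_1-u\mu_1)\big\rangle=\tfrac i2\partial_z\langle\mu_1^2\rangle+\tfrac14\langle u^2\rangle .$$

The last step uses $\langle u\mu_1^2\rangle=0$. Since $E=\tfrac12\int\langle u^2\rangle dz$, we obtain $E=2i\,\langle\mu_2-\mu_1^2/2\rangle\big|_{-\infty}^{+\infty}$.

Outside a fixed disc in the $k$ plane, $\mu$ is analytic and uniformly bounded. For real $k$ there, $\mu_\pm=e^{\Pi w_\pm}$. By Eq. S6 and Vitali's theorem, the Laurent coefficients of $\mu$ converge to those of $e^{\Pi w_\pm}$, uniformly in $t$. The combination $\mu_2-\mu_1^2/2$ is the $k^{-2}$ coefficient of $\ln\mu$, so it tends to $(2\pi i)^{-1}\int k\,w_\pm dk$. Therefore

$$E=\frac1\pi\int k\,(w_+-w_-)\,dk .$$

Let $\ell_j(x)$ be $-\ln$ of the squared modulus of the $j$th leading minor of $W(x)$ on the $d$ chosen bins, so that $\ell_0=\ell_d=0$. The triangular factorization $W=T_+^{-1}T_-$ gives $(w_+-w_-)(x+n)=\ell_n-\ell_{n+1}$. Summation by parts then gives

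$$E=\frac1\pi\int_0^1\sum_{j=1}^{d-1}\ell_j(x)\,dx .\tag{S7}$$

On $\mathcal B$ we have $\ell_j=\ln|\Delta_j|^{-2}$. Elsewhere $\ell_j$ is bounded independently of the shape of $\chi$, and it vanishes where $\chi=0$. Shrinking the support of $\chi$ towards $\mathcal B$ completes the proof of (A).

For $U=R_\eta$, $p(k)=\rho(k)^2$. Equation S7 is then equality in Eq. 4.

### S6. Efficiency–bandwidth bound

Assume $E<\infty$. For real $k$, let $G_j(k)$ be the determinant of the $j\times j$ matrix

$$\sum_{n\le0}\overline{S_{na}(k)}\,S_{nb}(k),\qquad -j<a,b\le0 .$$

Principal minors of a positive contraction decrease when the index set grows. Hence $1-p=G_1\ge G_2\ge\cdots$. We prove that for every $j$,

$$\int\ln(1/G_j)\,dk\le\pi E .\tag{S8}$$

**Truncation.** Keep only the bins $-N<n\le N$ and the interval $|z|\le N$. Let $A_N(k)$ be the block $n,n'\le0$ of the resulting propagator. We use the standard representation of a determinant as a free-fermion amplitude.

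On $\bigwedge^N\mathbb C^{2N}$, let $\Omega_0$ be the state with all bins $n\le0$ filled. Relative to its free energy, the Hamiltonian is $2kK+K_2+\hat u(z)$. Here $K$ and $K_2$ are the excesses of $\sum n$ and $\sum n^2$ over their values in $\Omega_0$, and $\hat u$ is the lifted modulation. Both $K$ and $K_2$ annihilate $\Omega_0$, and $K\ge1$ on its orthogonal complement.

Let $a_N(k)$ be the amplitude for $\Omega_0$ to survive. It is entire in $k$, and $|a_N|=|\det A_N|$ for real $k$. Since $K\ge0$, the evolution is a contraction when $\operatorname{Im}k\le0$. Thus $|a_N|\le1$ in the lower half-plane.

**Estimate at imaginary frequency.** Take $k=-iy$ with $y>0$. Write the evolving state as $a\Omega_0+f$, with $f\perp\Omega_0$. The vector $\hat u\Omega_0$ is orthogonal to $\Omega_0$ because $u_0=0$. It contains at most $m$ particle–hole states with $K=m$, each with amplitude of modulus $|u_m|$. Hence

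$$Y^2:=\int\|K^{-1/2}\hat u\Omega_0\|^2dz\le E .$$

Put $X^2=\int\|K^{1/2}f\|^2dz$. The equations of motion and $|a|\le1$ give

$$\tfrac12\partial_z\|f\|^2\le-2y\|K^{1/2}f\|^2+|(f,\hat u\Omega_0)|,\qquad\partial_z|a|^2\ge-2|(f,\hat u\Omega_0)| .$$

Integrating and using the Cauchy–Schwarz inequality yields $2yX^2\le XY$ and $1-|a_N|^2\le2XY$. Therefore

$$|a_N(-iy)|^2\ge1-E/y .$$

**Return to real frequency.** The logarithm of the modulus of a bounded analytic function is at most the Poisson integral of its boundary values. For $y>E$ this gives

$$\frac1\pi\int\frac{y^2}{k^2+y^2}\ln\frac1{|a_N(k)|^2}\,dk\le-y\ln(1-E/y).$$

Letting $y\to\infty$, monotone convergence gives $\int\ln|\det A_N|^{-2}dk\le\pi E$.

For $N\ge j$, the truncated $G_j$ is a principal minor of the positive contraction $A_N^\dagger A_N$. It is therefore at least $|\det A_N|^2$. As $N\to\infty$, the truncated scattering matrices converge strongly to $S(k)$, by dominated convergence in the Dyson series. Fatou's lemma now gives Eq. S8.

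The case $j=1$ is Eq. 4. If the modulation performs $U$ on $\mathcal B$, then $G_d(x+j-1)\le G_j(x+j-1)=|\Delta_j|^2$ for $x\in\mathcal B$ and $1\le j<d$. The translated bands are disjoint. Equation S8 for $G_d$ therefore proves the rest of (B).

### S7. Finite converters

Before differentiation, term $j$ of Eq. 3 is a trigonometric polynomial in $t$ of degree at most $j+1$. For $j\ge1$ its modulus is at most $\|F1\|^2\|F\|^{j-1}\le2\eta^{(j+1)/2}$. By Bernstein's inequality, keeping only $j<M$ changes $u$ by $O(M\eta^{M/2})$, uniformly in $t$ and $z$.

If we also restrict to $|z|\le z_0$, Eq. S2 bounds the total error by

$$C\big(e^{-cz_0^\alpha}+z_0M\eta^{M/2}\big).$$

This proves the first part of (C).

Freezing the truncated modulation on $J$ equal sections adds an error $O(1/J)$, at fixed $z_0$ and $M$. In each section a constant can be added to make the power nonnegative, which changes only a global phase. By the Fejér–Riesz theorem, that power is the squared modulus of a comb of $M+1$ lines. This realization requires the reshaping of the pump within a section to be negligible.

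For the converse, suppose $u$ has $M$ harmonics and $|u|\le Ce^{-c|z|}$. At complex $x$, the generator in Eq. S1 has norm at most $C'e^{(2M|\operatorname{Im}x|-c)|z|}$. The Dyson series is then analytic in a strip about the real axis. If $S_{21}$ vanishes on an interval, it vanishes identically. By Eq. S2, so does $S_{10}(x)=S_{21}(x-1)$, and no conversion takes place.

### S8. Two constant pumps

Put $s=z/\lambda$. For Eq. 6, the generator $A$ of Eq. S1 has entries

$$A_{n+1,n}=g\lambda^{-1/2}e^{i\phi_n},\qquad\phi_n=2(x+n)z-z^2/\lambda,\qquad\phi_n'=2(x+n-s).$$

Let $A_0$ be the link between bins 0 and 1. Since $|x-s|$ stays below 1 by a fixed margin, $|\phi_n'|$ is bounded below for $n\ne0$.

We use repeatedly the substitution $c=e^{-iX}\tilde c$, with $X(z)$ Hermitian. It replaces a generator $A$ by

$$A-X'+i[X,A-X'/2]+O\big(\|X\|^2(\|A\|+\|X'\|)\big),\tag{S9}$$

and it costs $O(\|X\|)$ at each end of an interval.

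**Nonresonant links.** Take $X_{n+1,n}=A_{n+1,n}/(i\phi_n')$ for $n\ne0$. Then $\|X\|=O(\lambda^{-1/2})$ and $X'=A-A_0+O(\lambda^{-3/2})$. At a total cost $O(\lambda^{-1/2})$, the generator becomes $A_0+\Sigma+Y$. Here $\Sigma$ is diagonal with entries $\sigma_n(s)/\lambda$, and

$$Y_{n+2,n}=\lambda^{-1}y_n(s)\,e^{i(\phi_n+\phi_{n+1})}.$$

The functions $\sigma_n$, $y_n$ and their derivatives are bounded uniformly in $n$ and $x$.

**Two-step resonances.** The rate $\phi_n'+\phi_{n+1}'=4(x+n+\tfrac12-s)$ can vanish only at $z=\lambda(x\pm\tfrac12)$. Let $r$ be the distance in $z$ to the nearer of these points. Dropping $Y$ where $r\le\sqrt\lambda$ costs $O(\lambda^{-1/2})$.

Elsewhere take $X_{n+2,n}=Y_{n+2,n}/[i(\phi_n'+\phi_{n+1}')]$. Then $\|X\|=O(1/r)$ and $X'=Y+O(r^{-2})$. Equation S9 removes $Y$ and leaves a remainder $O(r^{-2}+\lambda^{-1/2}/r)$. Its integral is $O(\lambda^{-1/2}\ln\lambda)$.

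**The resonant pair.** Remove $\Sigma$ by diagonal phases. Only bins 0 and 1 remain coupled. In the variable $\zeta=(z-\lambda x)/\sqrt\lambda$, their coupling is, up to a constant phase,

$$g\exp\big[-i\zeta^2+i\sigma(x+\zeta/\sqrt\lambda)\big],$$

where $\sigma$ has bounded first and second derivatives. The range of $\zeta$ extends a distance of order $\sqrt\lambda$ on both sides of zero.

Let $Q=\lambda^{1/6}$. For $|\zeta|\ge Q$, apply Eq. S9 with the coupling divided by $i$ times its phase derivative, so that $\|X\|=O(1/|\zeta|)$. The new generator is diagonal up to $O(\zeta^{-2})$. The evolution there is therefore diagonal up to $O(1/Q)$.

For $|\zeta|\le Q$, replacing $\sigma$ by a constant costs $O(Q^2/\sqrt\lambda)$. The same tail estimate then compares this interval, within $O(1/Q)$, with the coupling $ge^{-i\zeta^2}$ on the whole line. For that coupling, the Landau–Zener probability of remaining in the initial level is $e^{-\pi g^2}$ (*18*).

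A $2\times2$ unitary is fixed, up to input and output phases, by the moduli of its entries. All errors are $O(\lambda^{-1/6})$, uniformly on $\mathcal B$. Finally, $E=g^2(s_2-s_1)$ by direct integration. This proves (D).
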